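\documentclass{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{Recollapse of closed inhomogeneous models with negative pressures and a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed Lema\^{i}tre--Tolman--Bondi (LTB) dust model with $\Lambda=0$ can expand forever only if it carries a surface layer of zero active gravitational mass. We show that this obstruction is not peculiar to dust or to thin layers. Consider any smooth spherically symmetric spacetime with ${\bf S}^3$ Cauchy surfaces, in which every observer measures an active mass density $\rho+p_1+p_2+p_3\geq\epsilon\max(\rho,0)$ for some $0<\epsilon\leq\frac12$. Negative pressures are allowed. If $\Lambda=0$, the lifetime is finite and no Cauchy surface has a larger volume than the maximum reached by a closed homogeneous comparison model. If $\Lambda>0$, the same holds whenever the initial volume and expansion lie below the threshold set by the Einstein static universe. The condition $\epsilon>0$, the volume bound and the threshold are all optimal. Without any symmetry, we show that a future complete model with such a source and $\Lambda=0$ cannot keep the Yamabe constants of its constant mean curvature slices above a positive number.
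\end{abstract}

\section{Introduction}\label{intro}

The Lema\^{i}tre--Tolman--Bondi (LTB) dust solutions are the simplest inhomogeneous models in which one can ask whether a closed universe must recollapse. For Friedman--Lema\^{i}tre--Robertson--Walker (FLRW) models the answer is classical. With $p=w\rho$ and $\Lambda=0$, a closed model recollapses exactly when $w>-1/3$. With $\Lambda>0$, the Einstein static universe separates the recollapsing models from the ever expanding ones.

The question for LTB models goes back to Zel'dovich and Grishchuk \cite{ZG} and to Hellaby and Lake \cite{HL}. Bonnor \cite{Bonnor} proved that a closed LTB model with $\Lambda=0$ avoids recollapse only by carrying a surface layer, and found that this layer has negative pressure and no active gravitational mass. N\'ajera and Sussman \cite{NS} followed the evolution of the layer and its effect on redshifts. They observed that it can be dispensed with if $\Lambda>0$ (see also \cite{SI}), and took this as an argument for a positive cosmological constant. That argument is confined to dust. It leaves open whether a thick wall of gravitating matter, with milder negative pressures, could play the role of the layer.

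For general sources the problem is known as the closed universe recollapse conjecture \cite{BT,BGT}. The strongest result in spherical symmetry that we are aware of is due to Burnett \cite{Burnett}. He proved that, if $\Lambda=0$ and the source obeys the dominant energy condition and has non--negative pressures, then no timelike curve is longer than twenty times the largest Misner--Sharp mass on a Cauchy surface. Burnett and Rendall \cite{BR} noted that only the radial pressure needs a sign, deduced a bound on spatial volumes, and described the choice of energy conditions in the conjecture as an open problem. Non--negative average pressure also suffices in Bianchi IX models \cite{LW}. There the FLRW condition does not suffice: Calogero and Heinzle \cite{CH} found ever expanding Bianchi IX models that obey the strong energy condition with room to spare.

In this article we show that (i) for spherically symmetric models on ${\bf S}^3$ with $\Lambda=0$ the FLRW condition does suffice for a finite lifetime, with no sign imposed on any pressure; (ii) the volume of every Cauchy surface obeys a sharp FLRW bound; (iii) both statements extend to $\Lambda>0$ up to the Einstein static threshold, which yields an explicit lower bound on $\Lambda$ for eternal expansion; and (iv) without symmetry, eternal expansion with $\Lambda=0$ forces a degeneration of the conformal geometry of space.

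Burnett's proof rests on the concavity of the area radius along radial geodesics, which is lost when the radial pressure is negative. We work instead with the lapse of a foliation, and control it by the conformal Laplacian of the leaves. A link between the volume of constant mean curvature slices and the Yamabe problem is known, for negative Yamabe type, from Fischer and Moncrief \cite{FM} and Anderson \cite{Anderson}. Two devices have Riemannian precedents: comparing volumes through a differential inequality along constant mean curvature surfaces \cite{Bray}, and confining such surfaces by a rapidly varying prescribed mean curvature \cite{Gromov}.

The paper is organised as follows. Section \ref{sec:closed} describes the models, reviews Bonnor's layer and introduces the condition on the source. Section \ref{sec:FLRW} introduces the comparison models and states the main theorem. Its proof occupies sections \ref{sec:lapse} to \ref{sec:bounds}, with one calculation left to the appendix. Sections \ref{sec:lam0} and \ref{sec:lampos} discuss the cases $\Lambda=0$ and $\Lambda>0$ and show that the result is optimal. Section \ref{sec:nosym} deals with other symmetries and topologies, and section \ref{sec:concl} concludes.

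\section{Closed models}\label{sec:closed}

All spacetimes are smooth, connected, four--dimensional and globally hyperbolic, with compact Cauchy surfaces. They satisfy
\[
G_{ab}+\Lambda g_{ab}=8\pi T_{ab},\qquad \Lambda\geq0 .
\]
A \emph{slice} is a smooth spacelike Cauchy surface. We denote its future unit normal by $n^a$, its extrinsic curvature by $k_{ab}$, its mean curvature by $H=k^a{}_a$ (positive for expansion) and its scalar curvature by $\RR$.

A \emph{closed spherically symmetric model} is a spacetime on which $SO(3)$ acts by isometries, with an invariant slice $\Sigma\cong{\bf S}^3$ on which the action is the standard one, with two symmetry centres.

\subsection{LTB models and Bonnor's surface layer}

For dust the metric and the evolution equation are
\[
ds^2=-dt^2+\frac{R'^2}{1-K}dr^2+R^2d\Omega^2,\qquad \dot R^2=\frac{2M}{R}-K+\frac{\Lambda}{3}R^2,
\]
with $M=M(r)$ and $K=K(r)$. In a closed model the area radius $R$ has a maximum between the centres. Regularity there requires $K=1$, so this equator, starting from $R=0$, grows without bound only if $9\Lambda M^2>1$. If $K\neq1$ at the equator, there is a surface layer whose density $\sigma$ and pressures $\Pi_i$ satisfy \cite{Bonnor,NS}
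\begin{equation}\label{layer}
\sigma+\Pi_1+\Pi_2=0 .
\end{equation}

\subsection{Active gravitational mass}

For a future unit timelike vector $n^a$ let
\[
\rho=T_{ab}n^an^b,\qquad P=T_{ab}(g^{ab}+n^an^b)
\]
be the energy density and the sum of the three pressures. The active mass density is $\rho+P$, and $R_{ab}n^an^b=4\pi(\rho+P)-\Lambda$. Our only condition on the source is that, for a constant $\epsilon>0$,
\begin{equation}\label{E}
\rho+P\geq\epsilon\max(\rho,0)\qquad\text{for every } n^a .
\end{equation}
It becomes weaker as $\epsilon$ decreases, and \emph{we assume $0<\epsilon\leq\frac12$ throughout}. The excluded value $\epsilon=0$ is the strong energy condition, which Bonnor's layer \eqref{layer} saturates.

Suppose that $T_{ab}$ has a rest frame with density $\rho_0\geq0$ and principal pressures $p_i\geq-\rho_0$. With $X=\sum_i(\rho_0+p_i)n_i^2\geq0$ we have
\[
\rho=\rho_0+X,\qquad \rho+P=\rho_0+p_1+p_2+p_3+2X,
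\]
so it is enough to check \eqref{E} in the rest frame. In particular, a perfect fluid with $\rho_0\geq0$ and constant $w>-1/3$ satisfies \eqref{E} with $\epsilon=\min(1+3w,\frac12)$. Any source with non--negative density and pressures satisfies it with $\epsilon=\frac12$.

\section{FLRW comparison models}\label{sec:FLRW}

Consider the closed FLRW models with $p=(\epsilon-1)\rho/3$, scale factor $a$ and expansion $\theta=3\dot a/a$. Their slices have volume $2\pi^2a^3$. Define
\begin{align}
\mu(a,\theta)&=a^{2+\epsilon}\left(\frac{\theta^2}{3}+\frac{3}{a^2}-\Lambda\right),\label{mu}\\
D(a,\theta)&=\frac{3\epsilon}{2a^2}+\left(1+\frac\epsilon2\right)\left(\frac{\theta^2}{3}-\Lambda\right).\label{D}
\end{align}
In these models $\mu=8\pi\rho a^{2+\epsilon}$ is conserved and $\dot\theta=-D$. We shall use the identities
\begin{equation}\label{dmu}
\partial_a\mu=2a^{1+\epsilon}D,\qquad \partial_\theta\mu=\tfrac23\,\theta a^{2+\epsilon}.
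\end{equation}
The Einstein static model has
\begin{equation}\label{aE}
a_E=\left(\frac{3\epsilon}{(2+\epsilon)\Lambda}\right)^{1/2},\qquad \mu_E=\mu(a_E,0)=\frac{6a_E^{\epsilon}}{2+\epsilon},
\end{equation}
and we set $a_E=\mu_E=\infty$ if $\Lambda=0$. On $0<a<a_E$ we have $D(a,\theta)\geq D(a,0)>0$, and $\mu(a,0)$ increases from $0$ to $\mu_E$.

We call a pair $(a_0,\theta_0)$ \emph{subcritical} if
\begin{equation}\label{sub}
a_0<a_E\qquad\text{and}\qquad \mu(a_0,\theta_0)<\mu_E .
\end{equation}
Every pair is subcritical if $\Lambda=0$. The FLRW model through a subcritical pair has maximal scale factor $a_*$, the unique root of
\begin{equation}\label{astar}
\mu(a_*,0)=\mu(a_0,\theta_0),\qquad 0<a_*<a_E .
\end{equation}
Finally, for $a<a_E$ put
\begin{align}
N_*(a)&=\frac1\Lambda\left[\left(1+\frac{\Lambda}{D(a,0)}\right)^{5/2}-1\right],\label{Nstar}\\
\tau(a,\theta_0)&=\int_{-\infty}^{\theta_0}\frac{d\theta}{\max\{1/N_*(a),\ \theta^2/3-\Lambda\}}<\infty .\label{tau}
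\end{align}
For $\Lambda=0$, \eqref{Nstar} stands for its limit $N_*=5a^2/(3\epsilon)$.

\begin{theorem}\label{main}
Let $\Sigma$ be an invariant slice of a closed spherically symmetric model, and suppose that \eqref{E} holds in $J^+(\Sigma)$. Define
\[
2\pi^2a_0^3=\Vol(\Sigma),\qquad \theta_0=\max\{0,\ \max\nolimits_\Sigma H\}.
\]
If $(a_0,\theta_0)$ is subcritical, then:
\begin{enumerate}
\item[(a)] every slice in $J^+(\Sigma)$, symmetric or not, has volume at most $2\pi^2a_*^3$;
\item[(b)] every timelike curve in $J^+(\Sigma)$ has length at most $\tau(a_*,\theta_0)$.
\end{enumerate}
\end{theorem}

The theorem assumes no equation of state and no bound on the density contrast. Nor does it assume that a constant mean curvature slice exists, so black holes and other singularities may form at any time.

\section{Lapse formalism for closed models}\label{sec:lapse}

Let $f$ be a smooth function on spacetime, and let $S_\theta$ be a family of slices with mean curvature
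\begin{equation}\label{pmc}
H=\theta+f ,
\end{equation}
where the parameter $\theta$ is constant on each slice. Let $N$ be the normal velocity of the slices with respect to $-\theta$. Under a normal displacement $N$, the mean curvature varies by $\Delta N-(k_{ab}k^{ab}+R_{ab}n^an^b)N$. Hence
\begin{equation}\label{lapse}
-\Delta N+WN=1,\qquad W=k_{ab}k^{ab}+R_{ab}n^an^b+n^a\nabla_af .
\end{equation}

Condition \eqref{E} gives two lower bounds for $W$. From $\rho+P\geq0$ and $k_{ab}k^{ab}\geq H^2/3$,
\[
k_{ab}k^{ab}+R_{ab}n^an^b\geq\frac{H^2}{3}-\Lambda .
\]
From $\rho+P\geq\epsilon\rho$ and the Hamiltonian constraint $16\pi\rho=\RR+H^2-k_{ab}k^{ab}-2\Lambda$,
\begin{align*}
k_{ab}k^{ab}+R_{ab}n^an^b&\geq\frac\epsilon4\RR+\left(1-\frac\epsilon4\right)k_{ab}k^{ab}+\frac\epsilon4H^2-\left(1+\frac\epsilon2\right)\Lambda\\
&\geq\frac\epsilon4\RR+\left(1+\frac\epsilon2\right)\left(\frac{H^2}{3}-\Lambda\right).
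\end{align*}
Suppose now that
\begin{equation}\label{steep}
n^a\nabla_af\geq|\theta|\,|f| .
\end{equation}
Since $H^2\geq\theta^2-2|\theta||f|$ and $\frac23(1+\frac\epsilon2)<1$, we obtain
\begin{equation}\label{W}
W\geq\frac{\theta^2}{3}-\Lambda,\qquad W\geq\frac\epsilon4\RR+\left(1+\frac\epsilon2\right)\left(\frac{\theta^2}{3}-\Lambda\right).
\end{equation}

\subsection{Bounds on the lapse}

The scalar curvature in \eqref{W} has no definite sign. We control it through the Yamabe constant
\begin{equation}\label{Yam}
Y(S)=\inf_{\varphi\neq0}\ \|\varphi\|_6^{-2}\int_S\left(8|\nabla\varphi|^2+\RR\varphi^2\right),
\end{equation}
where $\|\cdot\|_p$ is the $L^p$ norm on $S$.

\begin{lemma}\label{lem}
Let $S$ be a closed Riemannian 3--manifold with $Y(S)\geq Y>0$, and put $v=(Y/6)^{3/2}$. Let $W$ be a smooth function satisfying \eqref{W}, and suppose that $\Vol(S)\leq va^3$ with $a<a_E$. Then $-\Delta+W$ is invertible, the solution of $-\Delta N+WN=1$ is positive, and
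\begin{equation}\label{Nbounds}
\int_SN\leq\frac{va^3}{D(a,\theta)},\qquad \max_SN\leq\frac{1}{\max\{1/N_*(a),\ \theta^2/3-\Lambda\}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(\varphi)=\int_S(|\nabla\varphi|^2+W\varphi^2)$. Because $\epsilon\leq\frac12$, we have $|\nabla\varphi|^2\geq\frac\epsilon4\cdot8|\nabla\varphi|^2$. The second bound in \eqref{W} then gives
\[
Q(\varphi)\geq\frac\epsilon4Y\|\varphi\|_6^2+\left(1+\frac\epsilon2\right)\left(\frac{\theta^2}{3}-\Lambda\right)\|\varphi\|_2^2 .
\]
By H\"older's inequality, $\|\varphi\|_2^2\leq(va^3)^{2/3}\|\varphi\|_6^2=\frac16Ya^2\|\varphi\|_6^2$. Applying this to the first term, or alternatively to the $\Lambda$ term, we get
\begin{equation}\label{Q}
Q(\varphi)\geq D(a,\theta)\|\varphi\|_2^2,\qquad Q(\varphi)\geq(va^3)^{2/3}D(a,0)\|\varphi\|_6^2 .
\end{equation}
The self--adjoint elliptic operator $-\Delta+W$ is therefore positive and invertible.

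Multiplying the equation by $N_-=\max(-N,0)$ and integrating gives $Q(N_-)=-\int N_-\leq0$, so $N\geq0$. At a zero of $N$ we would have $\Delta N=-1$ at a minimum, so $N>0$. Multiplying by $N$ gives
\[
D(a,\theta)\|N\|_2^2\leq Q(N)=\int_SN\leq(va^3)^{1/2}\|N\|_2 ,
\]
which implies the first bound in \eqref{Nbounds}. At a maximum of $N$ we have $WN\leq1$, so $(\theta^2/3-\Lambda)\max N\leq1$. The remaining bound, $N\leq N_*(a)$, is proved in appendix \ref{app}. \qed
\end{proof}

\subsection{Application to spherically symmetric slices}

An invariant metric on ${\bf S}^3$ has the form $ds^2+R(s)^2d\Omega^2$, where $R$ vanishes linearly at the two centres. The coordinate $x=\int ds/R$ ranges over $\mathbb R$, and the metric equals $R^2(dx^2+d\Omega^2)$. Away from the centres it is thus conformal to $\mathbb R^3\setminus\{0\}$.

The quotient in \eqref{Yam} is conformally invariant, and functions vanishing near two given points are dense in $H^1$. The sharp Sobolev inequality of Aubin and Talenti \cite{Aubin,Talenti}, $\|\nabla\varphi\|_2^2\geq3(\pi/2)^{4/3}\|\varphi\|_6^2$ on $\mathbb R^3$, therefore gives
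\begin{equation}\label{Yround}
Y(S)\geq6\,(2\pi^2)^{2/3}.
\end{equation}
Lemma \ref{lem} thus applies to every invariant slice with $v=2\pi^2$, however inhomogeneous the slice may be. This is the only purpose that spherical symmetry serves in the proof.

\section{Slices of prescribed mean curvature}\label{sec:slices}

A constant mean curvature foliation may fail to exist, or may run into a singularity. We therefore choose $f$ in \eqref{pmc} so that the slices start at $\Sigma$ and stay in a compact region, with $f=0$ outside two thin collars. In this section and the next we assume the hypotheses of Theorem \ref{main}.

We use three standard results.
\begin{enumerate}
\item[1.] \emph{Splitting} \cite{BS}. There is a smooth function $t$ with timelike gradient, whose levels are Cauchy surfaces, with $\Sigma=\{t=0\}$. It splits the spacetime as $\mathbb R\times\Sigma$ with metric $-\alpha^2dt^2+g_t$.
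\item[2.] \emph{Gradient estimate} (\cite[Theorem 4.1]{Gerhardt}, \cite[Theorem 3.1]{Bartnik}). Consider spacelike graphs $t=u(x)$ over $\Sigma$ that lie in a fixed compact region, and whose mean curvatures are given by functions on spacetime from a $C^1$--bounded set. These graphs are uniformly spacelike. For smooth $f$ and bounded $\theta$, equation \eqref{pmc} is then uniformly elliptic, and elliptic regularity \cite{GT} bounds all derivatives of $u$.
\item[3.] \emph{Maximising geodesics} \cite{HE}. Each point $p$ in the chronological future of a slice $S$ is reached from $S$ by a longest timelike curve. This curve is a geodesic normal to $S$ with no focal point before $p$.
\end{enumerate}
We may take $t$ to be invariant by averaging it over $SO(3)$. The average still has a timelike gradient and zero set $\Sigma$. By monotone convergence it still runs from $-\infty$ to $+\infty$ on every inextendible causal curve.

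\subsection{Choice of the mean curvature}

Fix $\bar a\in(a_*,a_E)$. Since $\mu(a_0,\theta_0)<\mu(\bar a,0)$, for all $\theta_1>\theta_0$ close to $\theta_0$ and all small $\delta>0$ we have
\begin{equation}\label{a1}
a_1<a_E,\qquad \mu(a_1,\theta_1)\leq\mu(\bar a,0),\qquad\text{where}\quad 2\pi^2a_1^3=\Vol(\Sigma)+\delta .
\end{equation}
Fix such $\theta_1$ and $\delta$. Fix also any $t_0>1$, and any $\theta_2>0$ with
\begin{equation}\label{th2}
\theta_2^2/3-\Lambda\geq1/N_*(\bar a).
\end{equation}
Let $H_t$ be the mean curvature of the level of $t$, and put
\[
b(x)=\theta_1-H_0(x)>0,\qquad C=\theta_2+1+\max_{0\leq t\leq t_0+1}|H_t| .
\]
Let $\psi(s)=\exp(-s/(1-s))$ for $s<1$ and $\psi(s)=0$ for $s\geq1$. This function is smooth, $\psi(0)=1$, and $-\psi'\geq\psi$ for $s\geq0$. For $0<\eta<1$ define the invariant function
\begin{equation}\label{f}
f=-b(x)\,\psi\!\left(\frac t\eta\right)+C\,\psi\!\left(\frac{t_0+\eta-t}{\eta}\right).
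\end{equation}
Then $\Sigma$ solves \eqref{pmc} with $\theta=\theta_1$. Moreover
\[
f\leq0\quad\text{for } 0\leq t\leq t_0,\qquad 0\leq f\leq C\quad\text{for } t_0\leq t\leq t_0+\eta,
\]
and $f=C$ at $t=t_0+\eta$.

On the compact region $0\leq t\leq t_0+1$ there are constants $c_1,c_2>0$ such that $n^a\nabla_at\geq c_1$ and $|n^a\nabla_a\ln b|\leq c_2\,n^a\nabla_at$ for every future unit timelike $n^a$. Hence, if $\eta<1/c_2$,
\[
n^a\nabla_af\geq c_1\left(\eta^{-1}-c_2\right)|f|\qquad\text{for } 0\leq t\leq t_0+\eta .
\]
We choose $\eta$ so small that \eqref{steep} holds in this region for all $\theta\in[-\theta_2,\theta_1]$, and that
\begin{equation}\label{collar}
C\,\Vol_4\{t_0\leq t\leq t_0+\eta\}\leq\delta ,
\end{equation}
where $\Vol_4$ is the spacetime volume.

\subsection{Existence of the foliation}

\begin{proposition}\label{prop}
There is a smooth family of invariant slices $S_\theta$, $-\theta_2\leq\theta\leq\theta_1$, that solve \eqref{pmc}, lie in $0\leq t<t_0+\eta$, and have $S_{\theta_1}=\Sigma$ and $N>0$. The function
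\begin{equation}\label{V}
\mathcal V(\theta)=\Vol(\Sigma)+\delta+\int_\theta^{\theta_1}\max(\theta',0)\left(\int_{S_{\theta'}}N\right)d\theta'
\end{equation}
satisfies $\Vol(S_\theta)\leq\mathcal V(\theta)\leq2\pi^2\bar a^3$.
\end{proposition}

\begin{proof}
Call a smooth family of invariant spacelike graphs $t=u_\theta(x)$, defined on a subinterval of $[-\theta_2,\theta_1]$ containing $\theta_1$, \emph{admissible} if it solves \eqref{pmc} and satisfies
\[
u_{\theta_1}=0,\qquad 0\leq u_\theta<t_0+\eta,\qquad \Vol(S_\theta)<2\pi^2a_E^3 .
\]

\emph{Volume bound.} For an admissible family, Lemma \ref{lem} and \eqref{Yround} give $N>0$. The slices are thus disjoint, and they move to the future as $\theta$ decreases. The first variation of volume is
\[
-\frac{d}{d\theta}\Vol(S_\theta)=\int_{S_\theta}(\theta+f)N .
\]
After integration in $\theta$, the term in $f$ becomes the spacetime integral of $f$ over the region swept by the slices. By \eqref{collar} this is at most $\delta$. Hence $\Vol(S_\theta)\leq\mathcal V(\theta)$.

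Write $\mathcal V=2\pi^2A^3$, so that $A(\theta_1)=a_1$. As long as $\theta\geq0$ and $A<a_E$, Lemma \ref{lem} with $a=A$ gives
\[
-\frac{dA}{d\theta}=\frac{\theta}{6\pi^2A^2}\int_{S_\theta}N\leq\frac{\theta A}{3D(A,\theta)} .
\]
Together with \eqref{dmu}, this yields
\begin{equation}\label{mono}
-\frac{d}{d\theta}\,\mu(A,\theta)=2A^{1+\epsilon}D\left(-\frac{dA}{d\theta}\right)-\frac23\,\theta A^{2+\epsilon}\leq0 .
\end{equation}
So the quantity conserved in the FLRW model cannot increase along the family. By \eqref{a1},
\[
\mu(A,0)\leq\mu(A,\theta)\leq\mu(a_1,\theta_1)\leq\mu(\bar a,0),
\]
and hence $A\leq\bar a$. By continuity $A$ never reaches $a_E$, and the bound holds for all $\theta\geq0$. For $\theta<0$, $A$ is constant.

\emph{Openness.} The linearisation of $u\mapsto H-f$ at a solution is $\Delta-W$ composed with multiplication by the positive function $-g(\partial_t,n)$. It is invertible by Lemma \ref{lem}. The implicit function theorem therefore starts the family at $\Sigma$, and continues it past any value $\theta>-\theta_2$ at which it is admissible. The new graphs are invariant, by local uniqueness. They lie in $t\geq0$ because $N>0$, and the other two inequalities are open conditions.

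\emph{Closedness.} Suppose that the family is admissible on $(\theta',\theta_1]$. As $\theta\downarrow\theta'$ the functions $u_\theta$ increase, and by the gradient estimate they converge smoothly. The limit is an invariant spacelike solution of \eqref{pmc} with volume at most $2\pi^2\bar a^3$. If it touched the level $t=t_0+\eta$, then at the contact point, which is a maximum of $u$, we would have $\theta'+C=H\leq H_{t_0+\eta}$. This contradicts the choice of $C$. The implicit function theorem at the limit now shows that the family extends smoothly and admissibly to $\theta'$.

It follows that the family exists on all of $[-\theta_2,\theta_1]$. \qed
\end{proof}

\section{Lifetime and volume}\label{sec:bounds}

We now prove Theorem \ref{main}. Let $\Omega$ be the region swept by the slices $S_\theta$. On $\Omega$, $\theta$ is a smooth function with $\nabla^a\theta\nabla_a\theta=-N^{-2}$.

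\subsection{Lifetime}

Let $\gamma$ be a timelike curve from $\Sigma$ to a point $p$, and choose $t_0>t(p)$. Inside $\Omega$ the element of proper time along $\gamma$ is at most $N|d\theta|$. By Lemma \ref{lem} with $a=\bar a$, the part of $\gamma$ in $\Omega$ has length at most
\begin{equation}\label{part1}
\int_{-\theta_2}^{\theta_1}\frac{d\theta}{\max\{1/N_*(\bar a),\ \theta^2/3-\Lambda\}} .
\end{equation}

If $p$ lies in the chronological future of $S_{-\theta_2}$, consider the longest geodesic from this slice to $p$. It starts at a point with $t<t_0$, where $f\leq0$ and so $H\leq-\theta_2<-\sqrt{3\Lambda}$. By the Raychaudhuri equation, the expansion $\Theta$ of the normal congruence obeys $\dot\Theta\leq-(\Theta^2/3-\Lambda)$. A focal point therefore occurs within a proper time
\begin{equation}\label{part2}
\ell(\theta_2)=\int_{-\infty}^{-\theta_2}\frac{d\theta}{\theta^2/3-\Lambda}.
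\end{equation}
Thus no timelike curve from $S_{-\theta_2}$ to a point with $t<t_0$ is longer than $\ell(\theta_2)$.

By \eqref{th2}, the sum of \eqref{part1} and \eqref{part2} is $\tau(\bar a,\theta_1)$. Letting $\theta_1\downarrow\theta_0$ and $\bar a\downarrow a_*$ bounds the length of $\gamma$ by $\tau(a_*,\theta_0)$. Any timelike segment in $J^+(\Sigma)$ can be prolonged back to $\Sigma$, so (b) follows.

\subsection{Volume}

Let $S\subset J^+(\Sigma)$ be any slice, and choose $t_0$ so that $t<t_0-1$ on $S$. By compactness there is $c>0$ such that each point of $S$ is joined to the level $t=t_0-\frac12$ by a timelike curve of length at least $c$. Choose $\theta_2$ so large that $\ell(\theta_2)<c$. Then $S$ cannot meet $J^+(S_{-\theta_2})$, so $S\subset\Omega$.

The unit normals of the $S_\theta$ form a vector field on $\Omega$ with $\nabla_an^a=\theta+f$. If $\nu^a$ is the future unit normal of $S$, then $-n_a\nu^a\geq1$. Apply the divergence theorem to the region $\Omega_S$ between $\Sigma$ and $S$, in which $f\leq0$:
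\begin{align*}
\Vol(S)\leq\int_S(-n_a\nu^a)&=\Vol(\Sigma)+\int_{\Omega_S}(\theta+f)\\
&\leq\Vol(\Sigma)+\int_\Omega\max(\theta,0)=\mathcal V(0)-\delta\leq2\pi^2\bar a^3 .
\end{align*}
Letting $\bar a\downarrow a_*$ proves (a), and completes the proof of Theorem \ref{main}. \qed

\section{The case $\Lambda=0$}\label{sec:lam0}

Here condition \eqref{sub} is automatic. Equation \eqref{astar} can be solved explicitly, and the integral \eqref{tau}, taken over the whole real line, equals $4\sqrt{3N_*}$.

\begin{corollary}\label{cor0}
Let $\Lambda=0$, and let $\Sigma$ be any invariant slice of a closed spherically symmetric model in which \eqref{E} holds in $J^+(\Sigma)$. Put
\[
a_*=a_0\left(1+\frac{a_0^2\theta_0^2}{9}\right)^{1/\epsilon}.
\]
In $J^+(\Sigma)$, all slices have volume at most $2\pi^2a_*^3$, and all timelike curves have length at most $4\sqrt{5/\epsilon}\;a_*$.
\end{corollary}

If \eqref{E} holds everywhere, the same applies to the past, and the total lifetime is finite. The hypotheses of Burnett's Theorem 1 \cite{Burnett} imply \eqref{E}. Corollary \ref{cor0} thus extends its ${\bf S}^3$ case to sources in which all three pressures may be negative, with a bound expressed in different initial quantities.

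The corollary also shows that Bonnor's relation \eqref{layer} cannot be improved by thickening the layer. Suppose that a smooth closed spherically symmetric model with $\Lambda=0$ obeys the strong energy condition, and that one observer lives forever. Then, to the future of every invariant slice,
\[
\inf_{\rho>0}\frac{\rho+P}{\rho}=0 ,
\]
where the infimum is over events and observers. Whatever replaces the layer must come arbitrarily close to having no active mass per unit energy.

Corollary \ref{cor0} is optimal in three respects.
\begin{enumerate}
\item[1.] It fails for $\epsilon=0$. The closed FLRW model with $a(t)=t$ has $p=-\rho/3$ and $\rho>0$, and expands forever.
\item[2.] For each $a_0>0$, $\theta_0\geq0$ and $\epsilon$, the comparison model of section \ref{sec:FLRW} satisfies \eqref{E} and attains the volume bound.
\item[3.] The lifetime bound has the correct order in $\epsilon$. After maximal expansion, the comparison model lasts for a time
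\[
a_*\int_0^1\frac{dx}{\sqrt{x^{-\epsilon}-1}}=\frac{a_*}{\epsilon}\,B\!\left(\frac1\epsilon+\frac12,\frac12\right)\sim\sqrt{\frac\pi\epsilon}\;a_*\qquad(\epsilon\to0),
\]
where $B$ is Euler's beta function.
\end{enumerate}

\section{The case $\Lambda>0$}\label{sec:lampos}

The threshold \eqref{sub} cannot be relaxed. The comparison model obeys
\[
3a^\epsilon\dot a^2=\mu(a_0,\theta_0)-\mu(a,0),
\]
and $\mu(a,0)$ has its only maximum at $a_E$. Take a pair with $\theta_0\geq0$ and positive density that is not subcritical. If $a_0<a_E$, the model either passes through $a_E$ and expands forever, or tends to the Einstein static model. If $a_0\geq a_E$, it either expands forever or is the Einstein static model. In each case it satisfies \eqref{E} and has an infinite lifetime.

Thus, for such initial values of the volume and the maximal expansion, \emph{all} closed spherically symmetric models obeying \eqref{E} have a finite future lifetime if and only if the homogeneous comparison model does. This gives a quantitative form to the argument of \cite{NS}.

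\begin{corollary}\label{corL}
Let $\Sigma$ be an invariant slice of a closed spherically symmetric model in which \eqref{E} holds in $J^+(\Sigma)$. If $J^+(\Sigma)$ contains arbitrarily long timelike curves, or slices of arbitrarily large volume, then
\begin{equation}\label{Lbound}
\Lambda\geq\frac{3\epsilon}{(2+\epsilon)\,a_0^2}\left[\frac{2}{(2+\epsilon)(1+a_0^2\theta_0^2/9)}\right]^{2/\epsilon}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\mu_0=3a_0^\epsilon(1+a_0^2\theta_0^2/9)\geq\mu(a_0,\theta_0)$. If $\mu_0<\mu_E$, then $3a_0^\epsilon<\mu_E<3a_E^\epsilon$, so the pair is subcritical and Theorem \ref{main} gives a contradiction. Hence $\mu_0\geq\mu_E$, which by \eqref{aE} is \eqref{Lbound}. \qed
\end{proof}

For dust, radiation or collisionless matter we may take $\epsilon=\frac12$, and \eqref{Lbound} becomes
\[
\Lambda\geq\frac{768}{3125}\,\frac{1}{a_0^2\,(1+a_0^2\theta_0^2/9)^4}.
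\]
This applies in particular to every invariant slice of the regular ever expanding LTB models of \cite{NS}.

\section{Models with other symmetries or none}\label{sec:nosym}

Lemma \ref{lem} uses only the Yamabe constant. It therefore also restricts ever expanding models that have no symmetry.

\begin{theorem}\label{nosym}
Let $\Lambda=0$, and let $\Sigma$ be a slice of any topology with constant mean curvature $\theta_0>0$. Suppose that \eqref{E} holds in $J^+(\Sigma)$ and that the spacetime is future timelike geodesically complete. Then $\Sigma$ belongs to a smooth family of slices $S_\theta\subset J^+(\Sigma)$ of constant mean curvature $\theta\in(0,\theta_0]$, and
\[
\liminf_{\theta\to0}Y(S_\theta)\leq0 .
\]
\end{theorem}

\begin{proof}
Let $B_c$ be the set of points of $J^+(\Sigma)$ at Lorentzian distance at most $c$ from $\Sigma$. It is contained in the image of $[0,c]\times\Sigma$ under the normal exponential map. By completeness this image is defined, and it is compact.

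Take $f=0$. For $\theta>0$ we have $W\geq\theta^2/3>0$. The operator in \eqref{lapse} is then invertible, and the maximum principle gives $0<N\leq3/\theta^2$. Consequently $S_\theta\subset B_{3/\theta}$. The openness and closedness arguments of Proposition \ref{prop}, with this confinement in place of the barrier, give the family for all $\theta\in(0,\theta_0]$.

Suppose that $Y(S_\theta)\geq Y>0$ for all small $\theta$, and define $A$ by $\Vol(S_\theta)=(Y/6)^{3/2}A^3$. Lemma \ref{lem} gives \eqref{mono} for these $\theta$, so $A$ is bounded. By Lemma \ref{lem} again, $N$ is bounded as $\theta\to0$. All the slices then lie in one set $B_c$, and they converge smoothly to a maximal slice $S_0$ with $Y(S_0)\geq Y$.

On $S_0$ the operator in \eqref{lapse} is still invertible and $N>0$. The implicit function theorem gives a slice to the future of $S_0$ with constant mean curvature $\theta<0$. By the focusing argument leading to \eqref{part2}, no future timelike curve from that slice is longer than $3/|\theta|$. This contradicts completeness. \qed
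\end{proof}

The degeneration allowed by Theorem \ref{nosym} does occur. For $\kappa=0$ or $1$, consider
\begin{equation}\label{ex}
ds^2=-dt^2+t^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2)+t\,(d\chi+\kappa\cos\vartheta\,d\phi)^2,
\end{equation}
with $\chi$ of period $4\pi$ and $\Lambda=0$. For $\kappa=0$ this is a Kantowski--Sachs model on ${\bf S}^1\times{\bf S}^2$. For $\kappa=1$ it is a Bianchi IX model on ${\bf S}^3$, and illustrates the phenomenon found in \cite{CH}. The density and principal pressures are
\[
8\pi\rho_0=\frac{3}{t^2}-\frac{\kappa}{4t^3},\qquad 8\pi p_{1,2}=-\frac{1}{4t^2}-\frac{\kappa}{4t^3},\qquad 8\pi p_3=-\frac{2}{t^2}+\frac{3\kappa}{4t^3}.
\]
Their sum is $8\pi(\rho_0+p_1+p_2+p_3)=1/(2t^2)$. For $t\geq1$ the dominant energy condition holds, and so does \eqref{E} with $\epsilon=1/6$.

Since $k_{ab}$ is positive definite, $dt/d\tau$ does not increase along future timelike geodesics with proper time $\tau$. Both models are therefore future timelike geodesically complete. Their slices have $H=5/(2t)$, and the test function $\varphi=1$ gives $Y\leq\RR\Vol^{2/3}=O(t^{-1/3})$, in agreement with Theorem \ref{nosym}. These examples show that neither the ${\bf S}^3$ topology nor spherical symmetry can simply be dropped from Theorem \ref{main}.

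\section{Conclusions and discussion}\label{sec:concl}

For LTB dust with $\Lambda=0$, eternal expansion of a closed model requires a layer with zero active gravitational mass \cite{Bonnor,NS}. We have shown that an analogous restriction holds for every smooth spherically symmetric model on ${\bf S}^3$. If the active mass density is at least a fixed positive fraction of the energy density, the lifetime is finite and the volume obeys the FLRW bound. With $\Lambda>0$ this remains true below the Einstein static threshold, and fails at and above it. Within this class, inhomogeneity and anisotropic stresses cannot produce eternal expansion from a volume and expansion rate for which the comparison model recollapses.

The results have the following limits. Recollapse is meant in the sense of finite lifetime and bounded volume; a maximal slice need not exist, since a singularity may form first. The metrics are smooth, so thin layers enter only through the walls that they idealise. The theorem is sharp for the class \eqref{E} with $\epsilon\leq\frac12$, but we do not claim that its volume bound and threshold are sharp within the smaller class of dust models, nor that the numerical factor in the lifetime is optimal. Finally, sources with non--negative radial pressure and strong tangential tension are covered by \cite{Burnett,BR} when $\Lambda=0$, but may violate \eqref{E}, so that version of Burnett's theorem and ours are complementary.

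\appendix

\section{Calculation of the pointwise bound on the lapse}\label{app}

We prove that $N\leq N_*(a)$ in Lemma \ref{lem}, using Stampacchia's truncation method \cite{Stampacchia}. Write $U=va^3$ and $D_0=D(a,0)$. For $h\geq0$ let
\[
\varphi=\max(N-h,0),\qquad I(h)=\int_S\varphi,\qquad m(h)=\Vol\{N>h\}.
\]
The function $I$ is Lipschitz, and $I'=-m$ almost everywhere.

Multiply $-\Delta N+WN=1$ by $\varphi$ and integrate. Since $N\varphi=\varphi^2+h\varphi$ and $W\geq-\Lambda$,
\[
Q(\varphi)=\int_S(1-hW)\varphi\leq(1+h\Lambda)\,I .
\]
H\"older's inequality gives $I\leq m^{5/6}\|\varphi\|_6$. With the second bound in \eqref{Q}, we get for $h<\max N$
\[
U^{2/3}D_0\,I^2m^{-5/3}\leq(1+h\Lambda)\,I .
\]
Solving for $m=-I'$, this reads
\[
-\frac52\,\frac{d}{dh}I^{2/5}\geq\left(U^{2/3}D_0\right)^{3/5}(1+h\Lambda)^{-3/5}.
\]
Now integrate from $0$ to $\max N$, and use $I(0)=\int_SN\leq U/D_0$ from the first bound in \eqref{Nbounds}:
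\[
\int_0^{\max N}\frac{dh}{(1+h\Lambda)^{3/5}}\leq\frac52\left(\frac{U}{D_0}\right)^{2/5}\left(U^{2/3}D_0\right)^{-3/5}=\frac{5}{2D_0}.
\]
For $\Lambda=0$ this is $\max N\leq5/(2D_0)=5a^2/(3\epsilon)$. For $\Lambda>0$ it is
\[
(1+\Lambda\max N)^{2/5}\leq1+\Lambda/D_0 .
\]
In both cases $\max N\leq N_*(a)$.

\end{document}
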